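# Beyond 1/ε: online scheduling with concave flow-time costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online preemptive scheduling on one processor of speed $1+\epsilon$, where each job pays a concave function of its flow time. For the objective $\sum_j w_jg(F_j)$, Angelopoulos, Lucarelli and Thang obtained the competitive ratio $(1+\epsilon)/\epsilon$, and no bound of smaller order was known even for linear $g$. We give one algorithm that is $O(\log^2(1/\epsilon))$-competitive for all concave $g$ simultaneously, and we prove a lower bound of $\Omega(\log(1/\epsilon)/\log\log(1/\epsilon))$. For linear $g$ we obtain $O(\log(1/\epsilon))$. When every job has its own concave function, we show that the optimal ratio is $\Theta(1/\sqrt\epsilon)$, improving on $O(1/\epsilon^2)$. Finally, for a simple convex function, no speed below 2 gives a constant ratio.

## 1 Introduction

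Jobs arrive over time at a single processor, which may preempt them and may divide its speed among them. Job $j$ is revealed at its *release time* $r_j$, together with its *size* $p_j>0$ and *weight* $w_j>0$. Its *density* is $\delta_j=w_j/p_j$. If it completes at time $C_j$, its *flow time* is $F_j=C_j-r_j$.

The *Generalized Flow Time Problem* (GFP) asks to minimize $\sum_j w_jg(F_j)$ for a non-decreasing function $g$ with $g(0)=0$. In its *job-dependent* version (JDGFP), each job arrives with its own such function $g_j$, and the objective is $\sum_j w_jg_j(F_j)$. An algorithm is *oblivious* if it never consults the cost function.

We work in the resource augmentation model [15]. An algorithm is *$s$-speed $\rho$-competitive* if, running at speed $s$, it pays at most $\rho$ times the optimum at speed 1. Our question is how $\rho$ must grow as $s=1+\epsilon$ approaches 1.

**Related work.** For weighted flow time at speed 1, the ratio can be made logarithmic in the spread of the weights [6], the sizes or the densities [3]. It cannot be constant [5], even with randomization [16]. At speed $1+\epsilon$, Highest-Density-First (HDF) has ratio $(1+\epsilon)/\epsilon$ [7]. To our knowledge, no bound of smaller order has been proved.

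Im, Moseley and Pruhs [14] introduced GFP and showed that HDF is $(2+\epsilon)$-speed $O(1/\epsilon)$-competitive for every $g$. They also showed that a constant ratio requires speed 2 for oblivious algorithms and speed $7/6$ for arbitrary ones. For convex $g$, Fox *et al.* [12] proved lower bounds on the speed of oblivious and of non-clairvoyant algorithms.

The closest work is that of Angelopoulos, Lucarelli and Thang [2]. They proved that HDF is $(1+\epsilon)$-speed $\frac{1+\epsilon}{\epsilon}$-competitive for concave $g$. For JDGFP with differentiable concave functions they obtained the ratio $4(1+\epsilon)^2/\epsilon^2$. Etesami [11] later gave another $O(1/\epsilon^2)$ bound for that problem. Flow time with rejection penalties [4, 9] is a related model.

**Contribution.** Table 1 lists our results. The algorithms are deterministic and use the job sizes. The lower bounds also hold for randomized algorithms.

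| Cost function | Previously | This paper |
|---|---|---|
| linear | $(1+\epsilon)/\epsilon$ [7] | $O(\log\frac1\epsilon)$ (Theorem 2) |
| one concave $g$ | $(1+\epsilon)/\epsilon$ [2] | $O(\log^2\frac1\epsilon)$ and $\Omega(\log\frac1\epsilon/\log\log\frac1\epsilon)$ (Theorems 1, 4) |
| concave $g_j$ | $O(1/\epsilon^2)$ [2, 11] | $\Theta(1/\sqrt\epsilon)$ (Theorems 3, 5) |
| one general $g$ | speed threshold in $[7/6,2]$ [14] | threshold 2, already for convex $g$ (Theorem 6) |

*Table 1. The first three rows give competitive ratios at speed $1+\epsilon$.*

Section 2 sets up a framework for algorithms that keep their work in a stack. It adapts the "volume under a bar" argument of Azar and Touitou [3], which builds on [6]. Section 3 uses it for a common concave function. The main new step is to charge each job to a set of heights below it, in such a way that no height is charged often.

Section 4 treats JDGFP, with no differentiability assumption. It uses three known ideas: deciding by marginal cost [8, 1], letting heavy jobs overtake denser light ones [10], and potentials that measure the lag behind the optimum [13].

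Section 5 contains the lower bounds. As in [5, 7, 16], the first two of them occupy the processor with streams of tiny jobs.

**Notation.** Throughout, $0<\epsilon\le1/2$ and $x^+=\max(x,0)$. We fix a unit-speed *reference schedule*, with flow times $F_j^*$ and cost $\mathrm{OPT}$. The algorithm's remaining work on $j$ is $q_j$. Simultaneous arrivals are handled one at a time, and we distinguish the *moments* just before and just after each arrival. We let $L$ be the least positive integer with $(L+1)2^{-L}\le\epsilon$, so $L=O(\log(1/\epsilon))$.

## 2 A framework based on heights

Suppose that an algorithm stores its unfinished work at positive heights and always consumes it from the top. Let $Z_t(y)$ be the work above height $y$ at moment $t$. Give each job a number $h_j>0$. For parameters $\alpha\in[1,1+\epsilon]$ and $c>0$, we require the following for all $y\ge0$.

- **(P1)** Between arrivals, $Z(y)$ decreases at rate $1+\epsilon$ whenever it is positive.
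- **(P2)** The arrival of $j$ increases $Z(y)$ by at most $\alpha p_j$.
- **(P3)** If $Z$ and $Z'$ are the states before and after the arrival of $j$, then $Z'(y+ch_j)\le Z(y)$.

Property (P3) allows the analysis to disregard a job at the price of raising the height by $ch_j$.

**Lemma 1.** *Let $\sigma\le t$ be moments and $y\ge0$. Let $B$ be any set of jobs arriving between $\sigma$ and $t$. Let $u$ be the work that the reference schedule has left at $t$ on the other jobs arriving between $\sigma$ and $t$. Put $Y=y+c\sum_{j\in B}h_j$. Then*
$$Z_t(Y)\le Z_\sigma(y)+\alpha u.$$
*If $Z(Y)$ is positive from a moment $t_1\ge\sigma$ until $t$, then $(1+\epsilon-\alpha)(t-t_1)$ may be added to the left side.*

*Proof.* Start a bar at height $y$ at moment $\sigma$, and raise it by $ch_j$ when a job $j\in B$ arrives. Let $\zeta$ be the work above the bar, so $\zeta\ge Z(Y)$, with equality at $t$. By (P3), arrivals from $B$ do not increase $\zeta$.

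Let $t_0$ be the last moment in $[\sigma,t]$ with $\zeta=0$, or $\sigma$ if there is none. The jobs outside $B$ that arrive between $t_0$ and $t$ have total size at most $u+(t-t_0)$. By (P1) and (P2),
$$\zeta(t)\le Z_\sigma(y)+\alpha(u+t-t_0)-(1+\epsilon)(t-t_0).$$
This gives both statements, since $t_0\le t_1$ in the second. ∎

## 3 Online GFP with concave cost functions

Property (P3) forces us to store work low in the stack. A job, however, pays its full weight until its lowest piece is reached. We therefore give each job an *anchor*, a set of heights below it to which its cost is charged. To limit the reuse of anchors we store some fictitious work, called *padding*. Each use of an anchor multiplies the padding there by a constant factor.

### 3.1 The algorithm

Job $j$ belongs to *group* $m_j=\lfloor(\log_2\delta_j)/L\rfloor$. Put
$$h_j=2^{m_j}w_j,\qquad \tau_j=p_j/h_j,\qquad \eta=2^{-L}.$$

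The remaining work of $j$ is spread with thickness $\tau_j$ over a set $S_j\subset(0,\infty)$ of heights. The padding has thickness $\theta(y)$. The total thickness is
$$T(y)=\theta(y)+\sum_{j:\,y\in S_j}\tau_j,$$
and $Z(y)=\int_y^\infty T$. Initially $T=0$.

The processor removes material from the top at rate $1+\epsilon$. The jobs present at the top height share this rate with the padding in proportion to their thicknesses, and the padding's share is spent idle. Thus (P1) holds.

> **Procedure 1** (arrival of job $j$).
> 1. Take the lowest part of $\{y:T(y)<\tau_j\}$ that has measure $(L+1)h_j$. Cut it, from the bottom up, into sets $I_1,\dots,I_{L+1}$ of measure $h_j$.
> 2. On these sets replace $\theta$ by $\max(\theta,\eta\tau_j)$. Let $\mu_i=\int_{I_i}\theta$.
> 3. Choose $i\le L$ with $\mu_{i+1}\ge\mu_i/2$.
> 4. Halve $\theta$ on $I_{i+1}$, and multiply $\theta$ on $I_i$ by $1+\mu_{i+1}/(2\mu_i)\ge5/4$.
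> 5. Set $S_j=I_{i+1}$. The anchor of $j$ is $A_j=I_i$.

After line 2 we have $\eta\tau_j\le\theta\le\tau_j$ on all the sets, so $2^{-L}p_j\le\mu_i\le p_j$. Hence $\mu_i$ cannot fall by more than half $L$ times in a row, and line 3 is well defined.

**Lemma 2.** *Procedure 1 does not decrease $T$ anywhere, and multiplies it by at least $3/2$ on $S_j$. Afterwards $T\ge\eta\tau_j$ on $(0,\sup S_j)$. Properties (P2) and (P3) hold with $\alpha=1+\epsilon$ and $c=L+3$.*

*Proof.* The padding decreases only on $S_j$. There it loses at most $\tau_j/2$, while the job adds $\tau_j$, and $T$ was below $\tau_j$ before. This proves the first sentence. Every height below $\sup S_j$ lies in some $I_i$ or already had $T\ge\tau_j$, which proves the second.

Line 4 preserves the total padding. So the procedure adds at most $(L+1)\eta p_j+p_j\le(1+\epsilon)p_j$ work, and (P2) follows.

For (P3), let $Y=y+ch_j$. If all the $I_i$ lie below $Y$, then $Z'(Y)=Z(Y)\le Z(y)$. Otherwise every height in $(y,Y)$ with $T<\tau_j$ lies in some $I_i$. So $T\ge\tau_j$ on a part of $(y,Y)$ of measure at least $2h_j$. Hence $Z(Y)\le Z(y)-2p_j$, and (P2) gives $Z'(Y)\le Z(y)$. ∎

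### 3.2 Analysis

Fix a group $m$. Put $\bar\tau_m=2^{-m(L+1)}$ and $\phi_m=2^{-2L}\bar\tau_m$. Every job of this group satisfies $\phi_m\le\eta\tau_j$ and $\tau_j\le\bar\tau_m$. We measure the stack in a way that discounts parts that are too thin to matter for this group:
$$H_m(t)=\min_{z\ge0}\bigl(z+Z_t(z)/\phi_m\bigr).$$

This quantity is at most the height of the top. It is continuous and non-increasing between arrivals. A *$y$-excursion* is a maximal interval of moments during which $H_m>y$.

**Lemma 3.** *Fix $y>0$. Each job of group $m$ with $y\in A_j$ spends its whole life inside one $y$-excursion. At most $20L$ such jobs do so in the same excursion.*

*Proof.* While $j$ is pending, let $z>y$ be the top of its remaining work. No material below $z$ has been removed since $j$ arrived. By Lemma 2, $T\ge\phi_m$ on $(0,z)$, and so $H_m\ge z>y$.

During an excursion the top stays above $y$. Thus $T(y)$ does not decrease, and $\theta(y)$ changes only in Procedure 1. Suppose that $N\ge2$ such jobs arrive in the excursion.

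After line 2 for the first of them, $\theta(y)\ge\phi_m$. After line 2 for the last, $\theta(y)\le\bar\tau_m$. In between, $\theta(y)$ is multiplied by at least $5/4$ at least $N-1$ times, and it decreases only by being halved.

Each halving comes with a multiplication of $T(y)$ by at least $3/2$. Between the first and the last job, $T(y)$ stays in $[\phi_m,\bar\tau_m]$. So there are at most $2L/\log_2(3/2)<3.5L$ halvings. It follows that $(5/4)^{N-1}\le2^{5.5L}$, and hence $N\le20L$. ∎

The next lemma pays for the excursions. For a job $j$ of any group, let $\beta_{jm}=\min\{ch_j,\;2p_j/\phi_m\}$.

**Lemma 4.** *For every $a>0$,*
$$\int_0^\infty\sum_{y\text{-excursions }J}\min(|J|,a)\,dy\;\le\;\sum_j\beta_{jm}\min(F_j^*,a).$$

*Proof.* For moments $\sigma\le t$, let $O$ be the set of jobs that arrive between them and are pending at $t$ in the reference schedule. Apply Lemma 1 with $B=\{j\in O:\beta_{jm}=ch_j\}$, starting from the height that attains $H_m(\sigma)$. Since $\alpha\le2$,
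$$H_m(t)-H_m(\sigma)\le\sum_{j\in O}\beta_{jm}.\tag{1}$$

The left side of the lemma is the area of the set of pairs $(t,y)$ such that $t$ lies in a $y$-excursion that began at most $a$ earlier. For such a pair, $H_m(\sigma)\le y<H_m(t)$ for some moment $\sigma$ at or after time $t-a$.

By (1), for fixed $t$ these $y$ have measure at most the sum of $\beta_{jm}$ over the jobs of age at most $a$ that are pending in the reference schedule. Integrating over $t$ proves the lemma. ∎

**Theorem 1.** *The above oblivious algorithm is $(1+\epsilon)$-speed $80L(L+4)$-competitive for GFP with every concave cost function. Its ratio is thus $O(\log^2(1/\epsilon))$.*

*Proof.* On the finitely many flow times of the two schedules, $g$ agrees with its piecewise linear interpolation. That interpolation is a non-negative combination of functions $\min(x,a)$. So it suffices to treat $g(x)=\min(x,a)$.

Since $A_j$ has measure $h_j$, Lemmas 3 and 4 give
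$$\sum_{j:\,m_j=m}h_jg(F_j)\le20L\sum_j\beta_{jm}\,g(F_j^*).$$
Multiply by $2^{-m}$ and sum over $m$. The left side becomes the cost of the algorithm. On the right, put $d=m_j-m$. As $p_j\le2^{-m_jL}w_j$,
$$2^{-m}\beta_{jm}\le w_j\min\{c\,2^d,\;2^{1+(2-d)L}\}.$$
Use the first term for $d\le1$ and the second for $d\ge2$. The sum over $m$ is then at most $(4c+4)w_j=4(L+4)w_j$. ∎

### 3.3 Linear cost functions

For weighted flow time, old and new jobs of the same density are interchangeable, and anchors become unnecessary. The order within a class below follows the density-based algorithm of [3].

At the cost of a factor 2, round each weight up so that $\delta_j=2^b$ for an integer $b$, the *class* of $j$. Now put $h_j=2^{b/L}w_j$ and $\tau_b=2^{-b-b/L}$, so that $p_j=\tau_bh_j$. The *rank* of $j$ is $\lfloor\log_2h_j\rfloor$.

The work of class $b$ is stored with thickness $\tau_b$ on a set $S_b$. When $j$ arrives, we add to $S_b$ the lowest part of $[h_j,\infty)\setminus S_b$ of measure $h_j$. Work is again removed from the top. The work removed from class $b$ is performed on its job of highest rank, with ties going to the earliest arrival.

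Properties (P1) and (P2) hold with $\alpha=1$. Property (P3) holds with $c=2$. Indeed, either nothing changes above $y+2h_j$, or $S_b$ afterwards contains $[y+h_j,y+2h_j]$. In the latter case $Z'(y+2h_j)\le Z'(y+h_j)-p_j\le Z(y)$.

Arrivals and processing also preserve the following invariant for every integer $\rho$:
$$\text{the remaining work of rank at least }\rho\text{ in class }b\text{ is at most }\tau_b\,|S_b\cap[2^\rho,\infty)|.\tag{2}$$

**Theorem 2.** *This algorithm is $(1+\epsilon)$-speed $(144L+18)$-competitive for weighted flow time.*

*Proof.* Fix a time $t$. Let $W_b$ and $W_b^*$ be the rounded weights of class $b$ pending in the algorithm and in the reference schedule. Fix $b$. Apply Lemma 1 from the start of the schedule, with $y=0$ and with $B$ the jobs of class at most $b+L$ that are pending in the reference schedule. Then
$$Y=2\sum_{b'\le b+L}2^{b'/L}W^*_{b'},\qquad Z_t(Y)\le u\le\sum_{b'>b+L}2^{-b'}W^*_{b'}.$$

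The unprocessed jobs of class $b$ satisfy $\sum h_j\le|S_b|\le Y+u/\tau_b$.

The class has at most one partly processed job of each rank. So these jobs contribute at most $4h_j$, where $j$ is a pending job of the highest rank $\rho$. If $2^\rho\le Y$, then $h_j\le2Y$. Otherwise (2) gives $Z(Y)\ge q_j>0$ since $r_j$, and Lemma 1 yields
$$u\ge q_j+\epsilon(t-r_j)\ge\epsilon p_j/2.$$
So in this case $h_j\le2u/(\epsilon\tau_b)$.

Altogether $2^{b/L}W_b\le9Y+9u/(\epsilon\tau_b)$, which gives
$$W_b\le18\sum_{b'\le b+L}2^{(b'-b)/L}W^*_{b'}+\frac9\epsilon\sum_{b'>b+L}2^{b-b'}W^*_{b'}.$$
We have $\sum_{d\le L}2^{d/L}\le4L$ and $2^{-L}\le\epsilon$. Summing over $b$ therefore gives $\sum_bW_b\le(72L+9)\sum_bW_b^*$. Integrate over $t$ and undo the rounding. ∎

## 4 Online JDGFP with concave cost functions

A concave function is a minimum of affine ones. We let each job choose, on arrival, an affine upper bound on its cost. This consists of a one-time *fee* and a *rate* paid while the job is pending. For $k\in\mathbb Z$ define
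$$f_j(k)=\sup_{x\ge0}\bigl(w_jg_j(x)-2^kp_jx\bigr)\in[0,\infty].$$
If $j$ chooses *class* $k_j$, its rate is $v_j=2^{k_j}p_j$, and it costs at most $f_j(k_j)+v_jF_j$.

Jobs with $g_j\equiv0$ are run only when nothing else is pending, and we ignore them. Every other $g_j$ is positive on $(0,\infty)$.

### 4.1 The algorithm

The pending jobs form a list, and the processor runs the front job. Each job $i$ has a *level* $\ell_i\le k_i$. Levels are non-increasing from front to back.

Let $\mathcal L_l$ be the sublist of jobs of level at least $l$, and let $V_l$ be its remaining work. Let $N_l$ be the total rate of the jobs of level exactly $l$. Put
$$P_l=\sum_{i\in\mathcal L_l}v_i2^{-\ell_i},\qquad \pi_j(k)=p_j\sum_{l\le k}2^l(P_l+p_j).$$
Note that $P_l\ge V_l$ and $2^lP_l\ge N_l$. Whenever $P_l$, $V_l$ or $N_l$ is used at an arrival, we mean its value just before that arrival. The *price* $\pi_j(k)$ estimates the delay that class $k$ would cause.

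> **Procedure 2** (arrival of job $j$).
> 1. Choose $k_j$ to minimize $f_j(k)+\pi_j(k)/\sqrt\epsilon$, up to an additive error of $w_jg_j(p_j)$.
> 2. Place $j$ behind the jobs of level at least $k_j$ and ahead of all others.
> 3. While the job directly ahead of $j$ has rate at most $v_j$, and the jobs passed so far have total rate less than $v_j$, move $j$ past that job.
> 4. Give level $k_j$ to $j$ and to all the jobs it passed.

The jobs passed have total rate less than $2v_j$. The purpose of line 3 is to keep a small backlog of light jobs from turning into the unfinished end of a heavy job.

### 4.2 Comparison with the reference schedule

Define $k_j^*$ by
$$w_jg_j(F^*_j)\le2^{k_j^*}p_jF_j^*<2w_jg_j(F_j^*).$$
By concavity, $g_j(x)\le g_j(F_j^*)\max(1,x/F_j^*)$. Hence $f_j(k_j^*)\le w_jg_j(F_j^*)$.

Let $U_l$ be the reference schedule's remaining work on jobs with $k_j^*\ge l$. Let $U_l^{(j)}$ be its value just after $j$ arrives. Then
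$$\sum_l2^l\!\int U_l\,dt\le4\,\mathrm{OPT},\qquad\sum_l2^l\!\sum_{j:\,k^*_j\ge l}p_jU_l^{(j)}\le8\,\mathrm{OPT}.\tag{3}$$
The first inequality follows from the definition of $k_j^*$. For the second, $U_l^2/2$ rises by at least $p_jU_l^{(j)}/2$ at each such arrival, and falls at rate at most $U_l$.

Call $j$ *high at $l$* if $k_j^*<l\le k_j$, and *low at $l$* if $k_j<l\le k_j^*$. Put
$$E_j=\sum_{l:\,j\text{ high at }l}2^lp_j(P_l+p_j),\qquad E=\sum_jE_j,\qquad D=\sum_l2^l\sum_{j\text{ low at }l}p_j(P_l+p_j).$$

In line 1, compare $k_j$ with $k_j^*$. The errors allowed there sum to at most $\mathrm{OPT}$. This gives the first two of the following inequalities:
$$E\le2\sqrt\epsilon\,\mathrm{OPT},\qquad\sum_jf_j(k_j)\le2\,\mathrm{OPT}+\frac D{\sqrt\epsilon},\qquad\sum_jv_jp_j\le2\,\mathrm{OPT}+E.\tag{4}$$
The third holds because $v_jp_j\le E_j$ if $k_j>k_j^*$, and $v_jp_j\le2^{k_j^*}p_jF_j^*$ otherwise.

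Let $\Delta_l=V_l-U_l$. While $V_l>0$, it decreases at rate at least $\epsilon$. It rises by $p_j$ when a job high at $l$ arrives, and falls by at least $p_j$ when a job low at $l$ arrives. It does not rise at other arrivals.

**Lemma 5.** *We have*
$$\sum_l2^l\!\int V_l\,dt\le4\,\mathrm{OPT}+\frac E\epsilon,\qquad\sum_l2^l\sum_{j\text{ low at }l}p_jV_l\le8\,\mathrm{OPT}+E.$$

*Proof.* Consider $(\Delta_l^+)^2/2$. It decreases at rate at least $\epsilon\Delta_l^+$. A high job raises it by at most $p_j(P_l+p_j)$. A low job lowers it by at least $p_j(V_l-U_l^{(j)})^+$. Hence
$$\epsilon\int\Delta_l^+dt+\sum_{j\text{ low at }l}p_j(V_l-U_l^{(j)})^+\le\sum_{j\text{ high at }l}p_j(P_l+p_j).$$
Multiply by $2^l$, sum over $l$, and use (3). ∎

Lemma 5 accounts for jobs that are unprocessed and still at their original level. We assign all other jobs to *sponsors*.

The *leader* of a non-empty level $l$ is the last job of class $l$ that became the front job of this level upon arrival. It is a sponsor, even after it completes. Its *bundle* consists of those of itself and the jobs it passed that are still pending at level $l$. The front job of level $l$ is a second sponsor if it arrived after the leader. Its bundle is itself.

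Each job is a sponsor during at most one interval, its *term*. Let $\Psi_a$ be the total rate of the bundle of a sponsor $a$.

**Lemma 6.** *Bundles are disjoint. For a sponsor $a$ of level $l$:*

1. *$k_a=l$, and $\Psi_a\le3v_a$ is non-increasing during the term;*
2. *the jobs of the bundle have had level $l$ ever since $a$ arrived;*
3. *either $a$ is an unprocessed job of level $l$, or it was processed while at level $l$.*

*Every pending job outside the bundles is unprocessed, and its level equals its class.*

*Proof.* An arriving job of class $l$ lowers the level of another job only after passing all of level $l$, and then it becomes the leader. Just after a leader arrives, its level is exactly its bundle. Until the next leader arrives, the level gains only new jobs of class $l$, and none of them is placed at its front.

A job of lower class passes the front job of level $l$ only by emptying the level. Thus, during the leader's term, the front job of the level keeps that position until it completes. In particular, a later arrival that has been processed and is still at level $l$ is the second sponsor. All the statements follow. ∎

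**Lemma 7.** $D\le394\,\mathrm{OPT}+44E$.

*Proof.* Fix $l$. For each sponsor $a$ of a level at least $l$, put
$$\psi_a=2^{-k_a}\Psi_a\le3p_a,\qquad \kappa_a=2^{(k_a-l)/2}p_a.$$
By Lemma 6, $\sum_a\psi_a\le P_l\le V_l+\sum_a\psi_a$.

A job $j$ low at $l$ is *bad for $a$* if it arrives during the term of $a$, and both $V_l$ and $U_l^{(j)}$ are at most $\kappa_a$. If $j$ arrives in this term and is not bad, then $\psi_a\le3\cdot2^{-(k_a-l)/2}(V_l+U_l^{(j)})$. There are at most two sponsors per level, and $p_j\le U_l^{(j)}$. Summing the geometric series gives
$$P_l+p_j\le22\,(V_l+U_l^{(j)})+\sum_{a:\,j\text{ bad for }a}\psi_a.\tag{5}$$

During the term of $a$ we have $V_l>0$. Also $\Delta_l\le\kappa_a$ before the first bad job, and $\Delta_l\ge-\kappa_a$ after every bad job. So the bad jobs up to any moment have total size at most $2\kappa_a$ plus the total size of the jobs high at $l$ that have arrived in the term so far.

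For $z\in(0,3p_a)$, apply this bound to the initial part of the term in which $\psi_a>z$, and integrate over $z$. We get
$$\sum_{j\text{ bad for }a}p_j\psi_a\le6\kappa_ap_a+\sum_{j\text{ high at }l\text{, in the term}}p_j\psi_a.$$
Multiply by $2^l$ and sum over $a$ and $l\le k_a$. The result is at most $21\sum_av_ap_a+E$. Now (3), (4), (5) and Lemma 5 give
$$D\le22(16\,\mathrm{OPT}+E)+21(2\,\mathrm{OPT}+E)+E.\qquad∎$$

### 4.3 The cost of the bundles

Let $\omega$ range over the integer powers of 2. For each $l$ and $\omega$ we set aside a *reserve* at the back of $\mathcal L_l$.

Lay out $\mathcal L_l$ on a line, starting from its back. Job $i$ occupies $[z_i,z_i+v_i]$, where $z_i$ is the total rate behind it in $\mathcal L_l$. Its remaining work is spread over $[z_i,z_i+2^{k_i}q_i]$, with $2^{-k_i}$ work per unit length.

The reserve is the work in $[0,\omega]$ that belongs to jobs of rate at most $\omega$. Let $X_{l,\omega}$ be the work of $\mathcal L_l$ outside the reserve.

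**Lemma 8.**

1. *If $N_l\ge2\omega$, then $X_{l,\omega}>0$. While positive, $X_{l,\omega}$ decreases at rate $1+\epsilon$.*
2. *The arrival of $j$ increases $X_{l,\omega}$ by at most $p_j$, and does not increase it if $k_j<l$.*
3. *If $k_j>k_j^*$, there are numbers $x_j(\omega)\le p_j$ with $\sum_\omega\omega x_j(\omega)\le12E_j$ such that the increase is at most $x_j(\omega)$ for every $l$ at which $j$ is high.*

*Proof.* (1) If a job has work outside the reserve, it ends beyond $\omega$, and no job ahead of it has work in the reserve. So when $X_{l,\omega}>0$, the work being processed is outside the reserve. If $X_{l,\omega}=0$ and $\mathcal L_l$ is non-empty, its front job has $z_i<\omega$ and $v_i\le\omega$. The total rate is then below $2\omega$.

(2) If $k_j<l$, then $\mathcal L_l$ at most loses a suffix, which cannot increase $X_{l,\omega}$. Otherwise $j$ is inserted at some position $z$, and the jobs ahead of it are shifted by $v_j$. We show that the reserve does not shrink.

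This is clear if $z\ge\omega$. If $v_j>\omega$, then by line 3 either $j$ is at the front, or it is directly behind a job of larger rate, or $z\ge v_j$. In each case no job ahead of $j$ had work in the reserve.

In the remaining case, $j$ brings $2^{-k_j}\min(v_j,\omega-z)$ work into the reserve. The work pushed out lay in $[z,\omega]\cap(\omega-v_j,\omega]$, a set of length $\min(v_j,\omega-z)$. It belongs to jobs of class at least $k_j$, so it is no more than the work brought in.

(3) Let $Q=3v_j+\sum_{k_j^*<l\le k_j}N_l$. For $\omega<2Q$ take $x_j(\omega)=p_j$.

Let $\omega\ge2Q$, and let $j$ be high at $l$. Then $z+v_j\le Q$, so all of $j$ enters the reserve. The increase equals the work pushed out. This work lay beyond position $\omega-v_j$ in the old layout of $\mathcal L_l$. It therefore lay beyond position $\omega-Q\ge\omega/2$ in the old layout of $\mathcal L_{k_j+1}$.

Let $\varphi(y)=2^{-\ell_i}$ for the job $i$ at position $y$ in the latter layout, with $\varphi=0$ beyond its end. This function is non-increasing, and its integral is $P_{k_j+1}\le P_{k_j}$. So we may take $x_j(\omega)=v_j\varphi(\omega/2)\le p_j$. Since $\omega\varphi(\omega/2)\le4\int_{\omega/4}^{\omega/2}\varphi$,
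$$\sum_\omega\omega x_j(\omega)\le4Qp_j+4v_jP_{k_j}=12v_jp_j+4p_j\sum_{k_j^*<l\le k_j}N_l+4v_jP_{k_j}\le12E_j.\qquad∎$$

Call a sponsor $a$ of level $l$ *stranded* at time $t$ if it has received some processing and
$$\Psi_a>0,\qquad t-r_a>p_a/\sqrt\epsilon,\qquad U_l(t)<\sqrt\epsilon\,p_a/2.$$

**Lemma 9.** $\displaystyle\int\sum_{a\text{ stranded}}\Psi_a\,dt\le208E/\epsilon$.

*Proof.* Define a *debt* $\lambda_{l,\omega}$, initially 0, by three rules. It rises by $x_j(\omega)$ when a job high at $l$ arrives. It decreases at rate $\epsilon/2$ while positive. It is reset to 0 whenever $\mathcal L_l$ is empty.

Call level $l$ *$\omega$-marked* if $N_l\ge2\omega$ has held continuously since some time at which a job of level $l$ was being processed. Let $n_\omega$ be the number of $\omega$-marked levels with positive debt.

**Claim 1.** *At all times, $\sum_{a\text{ stranded}}\Psi_a\le8\sum_\omega\omega n_\omega$.*

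*Proof of claim.* Let $a$ be stranded at level $l$, and choose $\omega$ with $2\omega\le\Psi_a<4\omega$. By Lemma 6, $N_l\ge2\omega$ has held since $a$ arrived, and $l$ is $\omega$-marked.

Let $t_0\le r_a$ be the last moment with $X_{l,\omega}=0$. Let $x$ be the sum of $x_j(\omega)$ over the jobs high at $l$ that have arrived since then. The other arrivals of class at least $l$ since $t_0$ have $k_j^*\ge l$, so their total size is at most $U_l(t)+t-t_0$. By Lemma 8,
$$0<X_{l,\omega}\le U_l(t)+x-\epsilon(t-t_0).$$
The debt has not been reset since $t_0$. Hence
$$\lambda_{l,\omega}\ge x-\tfrac\epsilon2(t-t_0)>\tfrac\epsilon2(t-t_0)-U_l(t)>0.$$
The claim follows, as each level has at most two sponsors. □

**Claim 2.** *Let $b_j(\omega)$ be the number of $\omega$-marked levels in $(k_j^*,k_j]$ just before $j$ arrives. Then*
$$\frac\epsilon2\int n_\omega\,dt\le\sum_{j:\,k_j>k^*_j}x_j(\omega)\,(1+b_j(\omega)).$$

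*Proof of claim.* The marked levels $l_1<\dots<l_n$ cut $\mathbb Z$ into the blocks $(-\infty,l_1],(l_1,l_2],\dots,(l_n,\infty)$. Let $\Phi$ be the sum, over the blocks, of the largest debt $\lambda_{l,\omega}$ in the block. It decreases at rate at least $\epsilon n_\omega/2$.

Resets do not increase $\Phi$. Neither does the loss of a mark, which merges two blocks. A level gains a mark only while it is being processed. At that time all higher levels are empty, so they are unmarked and have no debt, and $\Phi$ does not change.

Finally, the arrival of $j$ raises debts in at most $1+b_j(\omega)$ blocks, and raises each debt by at most $x_j(\omega)$. □

A marked level has $\omega\le N_l/2$. Therefore
$$\sum_\omega\omega x_j(\omega)b_j(\omega)\le p_j\sum_{k_j^*<l\le k_j}N_l\le E_j.$$
Lemma 8(3) and Claim 2 now give $\sum_\omega\omega\int n_\omega\,dt\le26E/\epsilon$. Claim 1 completes the proof. ∎

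**Theorem 3.** *The above algorithm is $(1+\epsilon)$-speed $O(1/\sqrt\epsilon)$-competitive for JDGFP with concave cost functions.*

*Proof.* By Lemma 6, the total pending rate is at most $\sum_l2^lV_l+\sum_a\Psi_a$. A sponsor $a$ of level $l$ with $\Psi_a>0$ that is not stranded falls into one of three cases.

- It is unprocessed. Then $\Psi_a\le3\cdot2^lV_l$.
- Its age is at most $p_a/\sqrt\epsilon$. Such times contribute at most $3v_ap_a/\sqrt\epsilon$ in total.
- $U_l\ge\sqrt\epsilon\,p_a/2$. Then $\Psi_a\le6\cdot2^lU_l/\sqrt\epsilon$.

Using (3), (4) and Lemmas 5 and 9,
$$\sum_jv_jF_j\le7\Bigl(4\,\mathrm{OPT}+\frac E\epsilon\Bigr)+\frac{3(2\,\mathrm{OPT}+E)+48\,\mathrm{OPT}}{\sqrt\epsilon}+\frac{208E}\epsilon\le\frac{518\,\mathrm{OPT}}{\sqrt\epsilon}.$$
By (4) and Lemma 7, the fees total at most $484\,\mathrm{OPT}/\sqrt\epsilon$. ∎

## 5 Lower bounds

In this section the algorithm may be randomized and may know the cost functions. All instances are fixed in advance, and $\rho$ denotes the algorithm's competitive ratio.

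### 5.1 A common concave function

The idea is to leave unfinished pieces of jobs at $K$ different time scales. An algorithm that keeps many of them loses if the processor is then blocked for a long time. An algorithm that finishes them must delay fresh jobs instead, which is expensive under a concave cost.

**Theorem 4.** *For GFP with $g(x)=\sqrt x$ and speed $1+\epsilon$, we have $\rho\ge K/8$ for every integer $K\ge3$ with $\epsilon\le K^{-10K}$. Hence $\rho=\Omega(\log(1/\epsilon)/\log\log(1/\epsilon))$.*

*Proof.* Let $N=K^2$ and $a_0=N^{4K}$. For $1\le i\le K$ let $a_i=N^{2(K-i)}$. Our instances consist of *open* and *blocked* periods, of total length at most $2a_0$. They contain *unit jobs*, of size and weight 1.

*Blocking.* During a blocked period, a filler job of size $\gamma$ and weight $\sqrt\gamma/(2a_0)$ is released every $\gamma$ time units, where $1/\gamma$ is a large integer. Running each filler on release costs at most 1 in total.

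Suppose that the algorithm ever has more than $1/(8K)$ filler work pending. Then at least $1/(16K\gamma)$ fillers wait for time at least $1/(32K)$. For small $\gamma$ this costs more than $Ka_0$, which exceeds every lower bound on the algorithm's cost claimed below. So we may assume that it does not happen.

The extra speed yields at most $2a_0\epsilon\le1/(8K)$ work. Consequently,

$(*)$ in any sequence of consecutive periods, the algorithm gives the unit jobs at most the open time plus $1/(4K)$ of processing.

*The instances.* A *phase of depth $K+1$* is a single instant, called a *checkpoint*. For $i\le K$, a phase of depth $i$ consists of:

1. the release of a unit job, followed by an open period of length $1-1/K$;
2. $N$ *rounds*, each a phase of depth $i+1$ followed by a blocked period of length $a_i$;
3. an open period of length $1/K$.

By induction, its length is at most $3Na_i$, and its open time equals the number of unit jobs released in it. Let $I$ be a phase of depth 1. For a checkpoint $v$, let $I_v$ be $I$ cut off at $v$ and followed by a blocked period of length $a_0$.

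On $I$, run the newest pending unit job during open periods. Every unit job then completes at the end of its own phase, so
$$\mathrm{OPT}(I)\le1+\sum_{i=1}^KN^{i-1}\sqrt{3Na_i}=1+\sqrt3\,N^K\le2N^K.$$

On $I_v$, run the oldest instead. The backlog at $v$ is exactly 1, so only one unit job is left. There are at most $N^K$ others, each with flow time at most $N^{2K}$. Hence $\mathrm{OPT}(I_v)\le4\sqrt{a_0}$.

*The algorithm.* For each $i\le K$, the checkpoint $v$ lies in one round of one phase of depth $i$. Let $G_i(v)$ be the set of unit jobs of that phase released before that round. These $K$ sets are disjoint. Let $n(v)$ be the number of them on which the algorithm has more than $1/(4K)$ work left at $v$. This random variable is the same on $I$ and on $I_v$.

By $(*)$, at least $n(v)$ unit jobs survive the last blocked period of $I_v$. So the algorithm pays at least $n(v)\sqrt{a_0}$ there, and $\mathbb E\,n(v)\le4\rho$.

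Now consider $I$, and an index $i$ not counted in $n(v)$. At the end of the corresponding round, the unit jobs of the phase exceed its open time by $1/K$ in total size. By $(*)$, at least $3/(4K)$ of their work remains, and at most $1/(4K)$ of this belongs to $G_i(v)$. So some unit job released within the round survives its blocked period of length $a_i$.

For each round of depth $i$ with such a survivor, charge $\sqrt{a_i}=N^{K-i}$ to one survivor. This amount equals the number of checkpoints in the round. A job is charged at most once per depth, hence at most $2\sqrt{F_j}$ in total. The algorithm therefore pays at least $\frac12\sum_v(K-n(v))$ on $I$.

There are $N^K$ checkpoints, so $\frac12N^K(K-4\rho)\le2\rho N^K$. This gives $\rho\ge K/8$. ∎

### 5.2 Job-dependent concave functions

**Theorem 5.** *For JDGFP with concave cost functions and speed $1+\epsilon$, where $\epsilon\le1/8$, we have $\rho\ge1/(64\sqrt\epsilon)$.*

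*Proof.* A *stream of price $P$* releases a job of size $\gamma$ every $\gamma$ time units, with cost $P\gamma\min(16F_j,1)$. Here $1/\gamma$ is a large integer. Running each job on release has total cost tending to 0 with $\gamma$. A job is *late* if its flow time exceeds $1/16$. Late jobs cost $P$ per unit of size.

Let $R=1/\sqrt\epsilon$ and $M=\lfloor1/(8\epsilon)\rfloor\ge1/(16\epsilon)$. The first instance has a *long job* of size 1 and cost $F_j$, released at time 0, and a stream of price $R$ on $[0,2)$. The second instance adds a stream of price $4M$ on $[2,2+M)$.

In the first instance, running the long job last costs at most 4. In the second, run the long job first and postpone the stream jobs of $[0,1)$ to the end. This costs at most $R+2\le2R$.

Suppose that the algorithm has done at least half of the long job by time 2. The first stream then receives at most $(1+\epsilon)(2+\frac1{16})-\frac12\le2-\frac18$ processing by time $2+\frac1{16}$. So the algorithm pays at least $R/8$ on the first instance.

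Otherwise, consider the second instance. If the long job is pending at time $2+M$, it costs at least $M$. If not, the second stream receives at most $(1+\epsilon)(M+\frac1{16})-\frac12\le M-\frac14$ processing by time $2+M+\frac1{16}$. Its late jobs then cost at least $M$.

One of the two cases has probability at least $1/2$. Therefore $\rho\ge\min\{R/64,\;M/(4R)\}\ge1/(64\sqrt\epsilon)$. ∎

### 5.3 A convex function

**Theorem 6.** *For GFP with $g(x)=(x-1)^+$, no algorithm of speed $s<2$ has a bounded competitive ratio.*

*Proof.* Choose an integer $n$ with $2n/(n+1)>s$. Job $j=1,2,\dots$ has release time $j/n$, size $p=2/(n+1)$ and weight $\Lambda^j$, where $\Lambda>1$. Let $I_j$ consist of jobs $1,\dots,j+n$. Since $p>s/n$, there is an integer $M$, independent of $\Lambda$, with $Mp>s(M/n+2)$.

On $I_M$ the algorithm cannot finish jobs $1,\dots,M$ by time $M/n+2$. So for some $j\le M$, with probability at least $1/M$, job $j$ does not complete before $r_j+1+1/n$. The instances $I_j$ and $I_M$ agree before that time. Hence the expected cost on $I_j$ is at least $\Lambda^j/(nM)$.

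Offline, run jobs $j,\dots,j+n$ in order, starting at $r_j$. Job $j+i$ has flow time $(i+1)p-i/n$, which is at most 1 for $0\le i\le n$. So these jobs cost nothing. Running the earlier jobs afterwards costs at most $C\Lambda^{j-1}$, with $C$ independent of $\Lambda$. Thus $\rho\ge\Lambda/(nMC)$, and $\Lambda$ is arbitrary. ∎

HDF is $(2+\epsilon)$-speed $O(1/\epsilon)$-competitive for every non-decreasing $g$ [14]. The speed threshold for GFP is therefore exactly 2, both for general and for convex cost functions.

## 6 Conclusion

At speed $1+\epsilon$, the best competitive ratio is polylogarithmic in $1/\epsilon$ when the jobs share a concave cost function, and it is $\Theta(1/\sqrt\epsilon)$ when each job has its own. For convex functions, no speed below 2 gives a constant ratio.

We have not determined the exact order for a common concave function. It lies between $\log(1/\epsilon)/\log\log(1/\epsilon)$ and $\log^2(1/\epsilon)$. The two logarithms in Theorem 1 come from the $L+1$ candidate sets in Procedure 1 and from the reuse of anchors. It would be interesting to remove one of them, as Theorem 2 does for linear costs.

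We have not optimized the constants, so our bounds improve on the earlier ones only for small $\epsilon$. Our algorithms also use the job sizes, which the JDGFP algorithm of [2] does not. The best dependence on $\epsilon$ without this information is a natural next question.
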